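\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathbf{SH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hhat}{\widehat{\mathrm{H}}}
\newcommand{\tw}[1]{\{#1\}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Spec}{Spec}

\title{Purity and Riemann--Roch for Arakelov motivic cohomology:\\ a short proof}
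\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the purity theorem and the higher arithmetic
Riemann--Roch theorem of Holmstrom and Scholbach, including the motivic
Riemann--Roch theorem on which they rest. The latter amounts to the homogeneity
of a single class. We check this using a Grassmann bundle and a Koszul complex,
without deformation to the normal cone and without assuming any Riemann--Roch
theorem. The arithmetic statement follows because passing to the Arakelov version
of a spectrum commutes with proper pushforward. The resulting formula holds for
all projective maps between regular schemes of finite type over an arithmetic ring.
\end{abstract}

\section{Introduction}

Arakelov motivic cohomology, introduced by Holmstrom and Scholbach \cite{HS}, is
represented by the homotopy fiber $\widehat H$ of the regulator from motivic to
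Deligne cohomology. Algebraic $K$-theory has a similar modification $\widehat K$.
The main theorem about these spectra \cite[Theorem 4.13]{HS} concerns a projective
map $f:X\to S$ of regular arithmetic schemes. It provides purity isomorphisms
such as
\begin{equation}\label{eq:intro}
\widehat K_X\cong f^*\widehat K_S\cong f^!\widehat K_S
\end{equation}
and the Riemann--Roch formula
$$\widehat\ch\circ f_*=f_*\circ\widehat{\Td}(T_f)\circ\widehat\ch .$$
Its hypothesis is that a base change map $\alpha^f_{\mathrm D}$ for the Deligne
spectrum is invertible. This holds if $f$ is smooth, or if $X$ and $S$ are smooth
over the ground ring.

The original proof has two parts. The first is a Riemann--Roch theorem for spectra
\cite[Theorem 2.5]{HS}. It combines a motivic version of the deformation to the
normal cone, the classical Riemann--Roch theorem, and Riou's results on projective
spaces and on endomorphisms of the $K$-theory spectrum \cite{Riou}. The second
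part carries the result over to homotopy fibers, using models of the spectra over
an open subset of $\Spec\Z$. Another route is the orientation theory of Panin
\cite{Panin} and D\'eglise \cite{DegOr,DegBiv}. There one constructs Gysin maps in
both cohomology theories, establishes their functoriality, and compares them by
means of deformation spaces or blow-ups. Navarro \cite{Nav} deduces the arithmetic
formula for schemes smooth over the ground ring from a version of this theory for
modules, and Navarro and Navarro \cite{NN} extend it to proper maps of such
schemes. A brief account of the method over a field is given in \cite{NavGRR}.

Our argument needs no separate theory of Gysin maps for motivic cohomology. The
$K$-theoretic trace of $f$ is an element $\tr_f$ of a group which is graded after
tensoring with $\Q$, and the motivic trace is by definition one of its components.
The Riemann--Roch theorem for spectra is therefore the assertion that
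$$\Td(T_f)^{-1}\cdot\ch(\tr_f)\quad\text{is homogeneous of degree }-\dim f.$$
Homogeneity is preserved by graded maps and detected by injective ones. After
pullback to an open subset of a Grassmann bundle, which does not change the group
in question, a closed immersion becomes the zero locus of a section of a vector
bundle (Lemma~\ref{lem:grass}). This leaves one computation with a Koszul complex.
Projective space is then handled by its diagonal (Theorem~\ref{thm:RR}).

For the arithmetic part, we smash with the Deligne spectrum on the generic fiber,
\emph{before} extending over the arithmetic scheme. This gives the same spectra
$\widehat K$ and $\widehat H$, but now the functor $A\mapsto\widehat A$ commutes
with proper pushforward (Lemma~\ref{lem:push}). Applying it to the Riemann--Roch
square gives the arithmetic formula. We obtain all of \cite[Theorem 4.13]{HS} in
Theorem~\ref{thm:main}. Moreover, the hypothesis on $\alpha^f_{\mathrm D}$ is
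needed only for the middle term of \eqref{eq:intro}. The remaining assertions hold
for every regular projective map, which is the generality expected in
\cite[Section 4.3]{HS}.

The results we quote are the six functors, the basic properties of the $K$-theory
spectrum and its Adams decomposition, and the $K$-theoretic trace together with
absolute purity for $K$-theory. These are also inputs of \cite{HS}, apart from the
cellularity of the $K$-theory spectrum, which serves only to compare definitions.
They are stated in Sections~\ref{sec:SH} and~\ref{sec:motives}. From \cite{HS}
itself we take only the objects that the theorem is about.

Several ideas below are borrowed. The calculus of classes attached to maps is the
bivariant formalism of Fulton and MacPherson \cite{FM}, in the form of
\cite{DegBiv}. Cisinski and D\'eglise observe that a trace is determined by one
class in $K_0$ \cite[Section 13.7]{CD}. Our homogeneity statement is a form of the
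Adams--Riemann--Roch theorem, cf.\ \cite{FL,Soule}. The Koszul computation is
classical \cite{BS}, \cite[Section 15.2]{Fulton}. The diagonal is used to treat
projective space in \cite{DegOr,NavGRR}, by way of a duality pairing which we do
not need. Lemma~\ref{lem:grass} is a relative of the splitting principle and of
Jouanolou's device \cite{Jou}; we have not seen it used in place of the
deformation to the normal cone.

\section{Preliminaries}

We first state the foundational results to be used, and then prove the
Riemann--Roch theorem for spectra. All schemes are separated, Noetherian and of
finite dimension. A map $f:X\to Y$ is called \emph{projective} if it is a
composite $p\circ i$ of a closed immersion $i$ and a projection $p:\PP^n_Y\to Y$.

\subsection{The stable homotopy category}\label{sec:SH}

We regard $\SH(X)$ as a stable $\infty$-category, so that homotopy fibers are
functorial. Its unit is $\one$, $\Hom$ denotes homotopy classes of maps, and
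$A\tw q:=A(q)[2q]$. We use the following parts of the six functor formalism
\cite{Ayoub}, \cite[Theorem 2.4.50]{CD}, \cite[Section 2.1]{DJK}.

\begin{enumerate}[(S1)]
\item If $f$ is proper, then $f_!=f_*$ and $f_*A\wedge M\cong f_*(A\wedge f^*M)$.
For any map $h$ with the same target, there are base change isomorphisms
$h^*f_*\cong f'_*h'^*$ and $h'_*f'^!\cong f^!h_*$, where $f'$ and $h'$ are the
pullbacks of $f$ and $h$.
\item For $f$ of finite type, the projection formula and the counit
$f_!f^!\to\id$ give an exchange map
$$\epsilon_f:f^!M\wedge f^*N\to f^!(M\wedge N).$$
It is compatible with composition of maps. By relative purity, it is invertible
if $f$ is smooth.
\item The unit $\one$ is compact. The functor $h_*$ preserves direct sums for
every $h$, and so does $f^!$ for projective $f$.
\end{enumerate}
In (S3), the claim for $h_*$ holds because $h^*$ preserves the standard compact
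generators. For $p^!$ it follows from (S2). For $i^!$ it follows from the
localization triangle $i_*i^!\to\id\to j_*j^*$ and the full faithfulness of $i_*$.

\subsection{Beilinson motives and traces}\label{sec:motives}

Let $K_X$ be the $K$-theory spectrum, denoted $\mathrm{BGL}_X$ in \cite{HS}, and
let $H_X$ be the Beilinson motivic cohomology spectrum. We recall their properties
from \cite{Riou} and \cite[Sections 13, 14]{CD}. Both are commutative ring spectra
compatible with pullback, and the functors and maps of Section~\ref{sec:SH} extend
to modules over them. For smooth $f:X\to Y$ there is a $K$-linear isomorphism
$f^!K_Y\cong K_X$. The Chern character is an isomorphism of ring spectra
$$\ch:K_{X,\Q}\xrightarrow{\ \cong\ }\cH_X:=\bigoplus_{q\in\Z}H_X\tw q,$$
also compatible with pullback. For regular $X$, it induces the decomposition of
$K_0(X)_\Q$ into its finitely many Adams eigenspaces $K_0(X)^{(q)}_\Q$, $q\ge0$.
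For a line bundle $L$, the class $x=\log[L]$ has degree one, and
$$\ch(L)=e^x,\qquad \Td(L)=x/(1-e^{-x}).$$
The Todd class extends multiplicatively to $K_0(X)$ by the splitting principle
\cite{FL}. Its values are units with constant term $1$.

\begin{lemm}\label{lem:cell}
Let $E$ be $K$, $H$ or $\cH$. For any map $h$, any spectrum $N$ on its source, and
any projective map $f$, the natural maps
$$E\wedge h_*N\to h_*(h^*E\wedge N),\qquad
\epsilon_f:f^!\one\wedge f^*E\to f^!E$$
are isomorphisms.
\end{lemm}

\begin{proof}
By (S3), the spectra $E$ for which this holds are closed under colimits, shifts
and retracts. They include the invertible objects $\one\tw q$, and hence all twists
of $\Sigma^\infty\PP^n_+$, since $\PP^n/\PP^{n-1}\cong\one\tw n$. By \cite{SO}, $K$
is obtained from $\Sigma^\infty\PP^\infty_+$ by inverting the Bott element, so it
is a colimit of the spectra $\Sigma^\infty\PP^\infty_+\tw{-q}$. Finally,
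$\cH\cong K_\Q$ is a colimit of copies of $K$, and $H$ is a retract of $\cH$.
\end{proof}

For a projective map $f:X\to Y$ and $E=K$ or $\cH$, put
$$E(f):=\Hom(f_*\one,E_Y)=\Hom_E(f_*E_X,E_Y)=\Hom_E(E_X,f^!E_Y).$$
We use the same symbol for an element in any of these three forms. For $f=\id_X$
we get the commutative ring $E(X)=\Hom(\one,E_X)$, which is $K_0(X)$ if $E=K$ and
$X$ is regular. Given $a\in E(f)$ and $b\in E(g)$ with $g:Y\to Z$, put
$$a\cdot b:=b\circ g_*a\in E(g\circ f).$$
This product is associative, and it makes $E(f)$ an $E(X)$-module. Since $a$ is
$E$-linear,
\begin{equation}\label{eq:central}
a\cdot y=f^*y\cdot a\qquad\text{for }y\in E(Y).
\end{equation}
By (S1), a map $h:Y'\to Y$ induces a pullback $h^*:E(f)\to E(f')$ which respects
products. The map $\ch:K(f)\to\cH(f)$ respects products and pullbacks. By (S3),
$\cH(f)$ is graded:
$$\cH(f)=\bigoplus_{q\in\Z}\Hom(f_*\one,H_Y\tw q).$$
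Pullbacks preserve degrees and products add them.

A projective map $f:X\to Y$ is \emph{regular projective} if $X$ and $Y$ are
regular. We fix a factorization $f=p\circ i$ and write $T_f=i^*T_p-N_i\in K_0(X)$,
where $N_i$ is the normal bundle. As in \cite{HS}, the rank $\dim f$ of $T_f$ is
taken to be constant. A pullback $i'$ of $i$ is called \emph{transversal} if it is
again a closed immersion of regular schemes, of the same codimension. In that case
a regular sequence defining $i$ pulls back to one defining $i'$. Thus the square
is Tor-independent and $N_i$ pulls back to $N_{i'}$.

The \emph{trace} $\tr_f:=\tr_i\cdot\tr_p\in K(f)$ is constructed in
\cite[Sections 13.4--13.7]{CD}. The group $K(i)$ is $K_0$ with supports in $X$,
and $\tr_i$ is the class of $\cO_X$. The $K$-module $p_*K$ is free on
$\cO,\cO(-1),\dots,\cO(-n)$, and $\tr_p$ is the first coordinate. We need the
following properties from the same source.

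\begin{enumerate}[(T1)]
\item The map $K_0(X)\to K_0(Y)$ induced by $\tr_f:f_*K_X\to K_Y$ is the usual
pushforward.
\item The class $\tr_i$ is compatible with transversal pullback, and $\tr_p$ with
pullback to any regular scheme.
\item (Absolute purity) The map $\tr_i:K\to i^!K$ is an isomorphism.
\end{enumerate}

\begin{defi}[{\cite[Section 2.2]{HS}}]\label{def:trH}
Let $d=\dim f$. The \emph{motivic trace} $\tr_f^H:f_*H_X\tw d\to H_Y$ is the
component of degree $-d$ of $\ch(\tr_f)\in\cH(f)$. As a map $f_*\cH_X\to\cH_Y$,
this component is the direct sum of the twists of $\tr^H_f$. We denote it by
$\tr_f^\cH$.
\end{defi}

\begin{lemm}\label{lem:diag}
\begin{enumerate}[(i)]
\item Let $Y$ be regular, $p:P=\PP^n_Y\to Y$ the projection and
$\Delta:P\to P\times_YP$ the diagonal. For any $b\in E(\Delta)$, the map
$$E(p)\to E(P),\qquad a\mapsto b\cdot p^*a$$
is $E(P)$-linear. Moreover, $\tr_\Delta\cdot p^*\tr_p=1$.
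\item For any regular projective map $f$, the maps $\tr_f:K_X\to f^!K_Y$ and
$\ch(\tr_f):\cH_X\to f^!\cH_Y$ are isomorphisms. In particular, $\cH(f)$ is a free
$\cH(X)$-module with basis $\ch(\tr_f)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i): We view the second projection $p_2$ as the pullback of $p$ along $p$. For
$x\in E(P)$ we have $p^*(x\cdot a)=p_1^*x\cdot p^*a$, and $b\cdot p_1^*x=x\cdot b$
by \eqref{eq:central}. This gives linearity. By (T2) and (T1),
$\tr_\Delta\cdot p^*\tr_p=\tr_\Delta\cdot\tr_{p_2}=(p_2\circ\Delta)_*1=1$.

(ii): Choose a $K$-linear isomorphism $e:K_P\to p^!K_Y$ and write $\tr_p=x\cdot e$
with $x\in K_0(P)$. By (i), $x\cdot(\tr_\Delta\cdot p^*e)=1$, so $x$ is a unit and
$\tr_p$ is an isomorphism. Together with (T3), this proves the claim for $\tr_f$.
By (S3), $\ch(\tr_f)$ is its rationalization.
\end{proof}

\subsection{The Riemann--Roch theorem}

The following lemma takes the place of the deformation to the normal cone.

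\begin{lemm}\label{lem:grass}
Let $i:X\to Y$ be a closed immersion of regular schemes of codimension $c$. There
is a smooth map $g:Y'\to Y$ such that $X':=X\times_YY'$ is
\begin{enumerate}[(i)]
\item the zero scheme of a section of a vector bundle of rank $c$ on $Y'$, and
\item a torsor under a vector bundle on $X$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $I$ be the ideal of $X$. On a separated regular Noetherian scheme, every
coherent sheaf is a quotient of a vector bundle \cite[II, Section 2.2]{SGA6}.
Choose such a surjection $V\to I$. Let $g:G\to Y$ be the Grassmannian of rank $c$
subbundles of $V$, with universal subbundle $U\subset g^*V$. As $g$ is flat, $g^*I$
is the ideal of $g^{-1}(X)$. Let $Y'\subset G$ be the open subset on which
$U\to g^*I$ is surjective. Then $X'$ is the zero scheme of the section
$U\to g^*I\subset\cO$ of $U^\vee|_{Y'}$.

By Nakayama's lemma, $X'$ is the open subset of $g^{-1}(X)$ on which
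$U\to g^*(I/I^2)$ is surjective, or equivalently bijective, since both bundles
have rank $c$. Thus $X'$ is the scheme of splittings of $V|_X\to I/I^2$. If $W$ is
the kernel of this surjection, the splittings form a torsor under
$\underline{\Hom}(I/I^2,W)$.
\end{proof}

\begin{theo}[Riemann--Roch]\label{thm:RR}
For any regular projective map $f:X\to Y$ we have
$\ch(\tr_f)=\Td(T_f)\cdot\tr_f^\cH$ in $\cH(f)$. In other words, the following
diagram commutes:
\begin{equation}\label{eq:RR}
\vcenter{\xymatrix@C=4em{
f_*K_{X,\Q}\ar[rr]^{\tr_f}\ar[d]_{f_*\ch} && K_{Y,\Q}\ar[d]^{\ch}\\
f_*\cH_X\ar[r]^{f_*\Td(T_f)} & f_*\cH_X\ar[r]^{\tr_f^\cH} & \cH_Y.}}
\end{equation}
\end{theo}

\begin{proof}
Put
$$w_f:=\Td(T_f)^{-1}\cdot\ch(\tr_f).$$
It suffices to show that $w_f$ is homogeneous of degree $-\dim f$. Indeed,
$\Td(T_f)$ has constant term $1$, so $w_f$ is then the component of
$\ch(\tr_f)=\Td(T_f)\cdot w_f$ in that degree, which is $\tr^\cH_f$ by definition.

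By Lemma~\ref{lem:diag}(ii), $w_f$ is a basis of $\cH(f)$ over $\cH(X)$. By (T2),
$w_i$ is compatible with transversal pullback. By \eqref{eq:central},
$w_f=w_i\cdot w_p$, so we may treat closed immersions and projections separately.

\emph{Zero sections.} Let $N$ be a vector bundle of rank $c$ on a regular scheme
$Y$, let $P$ be the bundle of lines in $N\oplus\cO$, and let $z:Y\to N\subset P$ be
the zero section. Composition with $\one\to z_*\one$ defines a graded
$\cH(P)$-linear map
$$\phi:\cH(z)\to\cH(P).$$
By (T1), it sends $\ch(x)\cdot\ch(\tr_z)$ to $\ch(z_*x)$ for $x\in K_0(Y)_\Q$. It
is therefore injective, since pushforward along $P\to Y$ is a left inverse of $z_*$
on $K_0$.

The section $(0,1)$ of $Q:=(N\oplus\cO)/\cO(-1)$ is regular, with zero scheme
$z(Y)$. Hence $T_z=-z^*Q$, and the Koszul complex gives
$z_*1=\sum_j(-1)^j[\Lambda^jQ^\vee]$. In terms of the Chern roots
$x_1,\dots,x_c$ of $Q$,
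$$\phi(w_z)=\Td(Q)\,\ch(z_*1)
=\prod_j\frac{x_j}{1-e^{-x_j}}\prod_j(1-e^{-x_j})=x_1\cdots x_c .$$
This is homogeneous of degree $c$, and therefore so is $w_z$.

\emph{Closed immersions.} Given $i:X\to Y$ of codimension $c$, choose $g:Y'\to Y$
as in Lemma~\ref{lem:grass}, and let $\sigma:Y'\to N$ be the section defining
$i':X'\to Y'$. Then $i'$ is a transversal pullback in two ways: of $i$ along $g$,
and of the zero section $z:Y'\to\PP(N\oplus\cO)$ along $\sigma$. Consequently
$$g^*w_i=w_{i'}=\sigma^*w_z$$
is homogeneous of degree $c$. The graded map $g^*:\cH(i)\to\cH(i')$ is bijective,
because it takes a basis to a basis and $\cH(X)\to\cH(X')$ is bijective by homotopy
invariance. Thus $w_i$ is homogeneous of degree $c$.

\emph{Projections.} Let $p:P=\PP^n_Y\to Y$. By the previous case, $w_\Delta$ is
homogeneous of degree $n$. So the $\cH(P)$-linear map
$$\cH(p)\to\cH(P),\qquad a\mapsto w_\Delta\cdot p^*a$$
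raises degrees by $n$. Since $T_\Delta=-T_p$, Lemma~\ref{lem:diag}(i) shows that it
sends the basis $w_p$ to $1$. Hence it is bijective, and $w_p$ is homogeneous of
degree $-n$.
\end{proof}

\section{Arakelov motivic cohomology}

Let $B$ be an arithmetic ring as in \cite[Definition 2.6]{HS}. What matters here is
that $k:=B\otimes\Q$ is a field. Throughout this section, $f:X\to S$ is a regular
projective map of schemes of finite type over $B$, and $d=\dim f$. We write
$\eta:X_\eta\to X$ and $\eta:S_\eta\to S$ for the generic fibers. They are regular
and of finite type over a field of characteristic zero, hence smooth over $k$.

\subsection{Definition}

Let $D\in\SH(k)$ be the Deligne cohomology spectrum, with unit $1_D:\one\to D$. The
Deligne spectrum of a smooth $k$-scheme is by construction the restriction of $D$
\cite[Sections 3, 4.3]{HS}, and we denote it by $D$ as well. Nothing else about
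$D$ will be used.

\begin{defi}
For $A\in\SH(X)$, put
$$R(A):=\eta_*(\eta^*A\wedge D),\qquad \widehat A:=\hofib\bigl(A\to R(A)\bigr),$$
where the map is adjoint to $\id\wedge1_D$. The same notation applies over $S$.
\end{defi}

The functor $A\mapsto\widehat A$ is exact and commutes with twists and direct sums.
In particular it commutes with rationalization, and
$\widehat\cH=\bigoplus_q\widehat H\tw q$. Applying it to $\ch$ and to
multiplication by $\Td(T_f)$ gives maps $\widehat\ch:\widehat K\to\widehat\cH$ and
$\widehat\Td(T_f):\widehat\cH_X\to\widehat\cH_X$.

In \cite[Definition 4.1]{HS}, the Arakelov version of $A$ is the fiber of
$A\to A\wedge\eta_*D$, that is, $A\wedge\widehat\one$. The natural map
$A\wedge\eta_*D\to R(A)$ induces
$$\lambda:A\wedge\widehat\one\to\widehat A,$$
and by Lemma~\ref{lem:cell} this is an isomorphism for $A=K$, $H$ and $\cH$. So the
spectra $\widehat K$, $\widehat H$ and the maps $\widehat\ch$, $\widehat\Td(T_f)$
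are those of \cite{HS}. The associated groups are \cite[Definition 4.4]{HS}
\begin{align*}
\Hhat^n(X/S)&:=\Hom(f_!f^!\one,\widehat K_S[n]),\\
\Hhat^n(X/S,q)&:=\Hom(f_!f^!\one,\widehat H_S(q)[n]).
\end{align*}

\subsection{Functoriality}

The base change map $f^*\eta_*\to\eta_*f_\eta^*$ and the identification
$f_\eta^*D=D$ give a natural map
$$\alpha:f^*R(M)\to R(f^*M),\qquad M\in\SH(S).$$
For $M=\one$ this is the map $\alpha^f_{\mathrm D}:f^*\eta_*D\to\eta_*D$ of
\cite{HS}. The map $\alpha$ is compatible with the maps from $f^*M$ to both sides,
so it induces
$$\widehat\alpha:f^*\widehat M\to\widehat{f^*M}.$$
These maps satisfy
\begin{equation}\label{eq:lambda}
\widehat\alpha\circ f^*\lambda=\lambda\circ(\id\wedge\widehat\alpha):\
f^*M\wedge f^*\widehat\one\to\widehat{f^*M}.
\end{equation}
Indeed, both sides are induced by the map $f^*M\wedge f^*\eta_*D\to R(f^*M)$ under
$f^*M$ whose adjoint on $X_\eta$ is given by the counit $\eta^*\eta_*D\to D$.

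\begin{lemm}\label{lem:push}
For any $A\in\SH(X)$, the natural map
$$\gamma:\widehat{f_*A}\to f_*\widehat A$$
adjoint to
$f^*\widehat{f_*A}\xrightarrow{\widehat\alpha}\widehat{f^*f_*A}\to\widehat A$ is an
isomorphism.
\end{lemm}

\begin{proof}
The map $\gamma$ is induced on fibers by the identity of $f_*A$ and by the map
$R(f_*A)\to f_*R(A)$ obtained from $\alpha$ in the same way. The latter is the
composite
\begin{equation}\label{eq:Rpush}
\eta_*(\eta^*f_*A\wedge D)\to\eta_*(f_{\eta*}\eta^*A\wedge D)
\to\eta_*f_{\eta*}(\eta^*A\wedge D)=f_*\eta_*(\eta^*A\wedge D)
\end{equation}
of proper base change and the projection formula. Both are invertible by (S1).
\end{proof}

\begin{defi}\label{def:push}
The \emph{Arakelov trace maps} are
$$\tau^K:=\widehat{\tr_f}\circ\gamma^{-1}:f_*\widehat K_X\to\widehat K_S,\qquad
\tau^H:=\widehat{\tr^H_f}\circ\gamma^{-1}:f_*\widehat H_X\tw d\to\widehat H_S,$$
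and likewise $\tau^\cH$. We denote their adjoints under $(f_*,f^!)$ by $\pi^K$,
$\pi^H$ and $\pi^\cH$. Applying $\Hom(\one,-)$ to shifts and twists of $\tau^K$ and
$\tau^H$ gives the pushforwards
$$f_*:\Hhat^n(X/X)\to\Hhat^n(S/S),\qquad
f_*:\Hhat^n(X/X,q)\to\Hhat^{n-2d}(S/S,q-d).$$
\end{defi}

These constructions use only the six functors and smashing with $D$, so they can be
carried out in $K$-modules and in $H$-modules. Thus $\widehat K$ and $\widehat H$
are modules, and the maps $\lambda$, $\widehat\alpha$, $\tau$ and $\pi$ attached to
them are linear.

\begin{rema}
In the description $\widehat K=K\wedge\widehat\one$ of \cite{HS}, the map
$\pi^K\circ\widehat\alpha:f^*\widehat K_S\to f^!\widehat K_S$ is the one induced by
the purity isomorphism of $K$, namely
$$K_X\wedge f^*\widehat\one\xrightarrow{\tr_f\wedge\id}
f^!K_S\wedge f^*\widehat\one\xrightarrow{\epsilon_f}f^!(K_S\wedge\widehat\one).$$
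To see this, note that by \eqref{eq:lambda} the projection formula identifies
$f_*\widehat\alpha$ with
$\gamma\circ\lambda:f_*K_X\wedge\widehat\one\to f_*\widehat K_X$. Hence
$\tau^K\circ f_*\widehat\alpha=\widehat{\tr_f}\circ\lambda
=\lambda\circ(\tr_f\wedge\id)$, and we pass to adjoints. The same applies to $H$.
\end{rema}

\subsection{Purity and the arithmetic Riemann--Roch theorem}

Recall that the pushforward from the groups of $X/S$ to those of $S/S$ is defined
in \cite[Definition and Lemma 4.10]{HS} by composing module maps with
\begin{equation}\label{eq:HSpush}
K_S\to f_*K_X\xrightarrow{f_*\tr_f}f_!f^!K_S,\qquad
H_S\to f_*H_X\xrightarrow{f_*\tr^H_f}f_!f^!H_S\tw{-d}.
\end{equation}

\begin{theo}\label{thm:main}
Let $f:X\to S$ be any regular projective map of schemes of finite type over an
arithmetic ring, and let $d=\dim f$.
\begin{enumerate}[(i)]
\item (Purity) The maps $\pi^K$ and $\pi^H$ give isomorphisms of $K_X$-modules and
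$H_X$-modules
$$\widehat K_X\cong f^!\widehat K_S,\qquad
\widehat H_X\cong f^!\widehat H_S\tw{-d}.$$
They induce isomorphisms
$$\Hhat^n(X/X)\cong\Hhat^n(X/S),\qquad\Hhat^n(X/X,q)\cong\Hhat^n(X/S,q).$$
If $\alpha^f_{\mathrm D}$ is invertible, then the module maps
$\widehat\alpha:f^*\widehat K_S\to\widehat K_X$ and
$\widehat\alpha:f^*\widehat H_S\to\widehat H_X$ are isomorphisms too.
\item (Higher arithmetic Riemann--Roch) For every $n\in\Z$, the diagram
$$\xymatrix@C=6em{
\Hhat^n(X/X)\ar[r]^{f_*}\ar[d]_{\widehat\ch} & \Hhat^n(S/S)\ar[d]^{\widehat\ch}\\
\bigoplus_q\Hhat^{n+2q}(X/X,q)\ar[r]^{f_*\circ\widehat\Td(T_f)} &
\bigoplus_q\Hhat^{n+2q}(S/S,q)}$$
commutes. The isomorphisms of (i) identify the maps $f_*$ with the pushforwards
defined by \eqref{eq:HSpush}.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Riemann--Roch.} Apply the functor $A\mapsto\widehat A$ to \eqref{eq:RR}. By
Lemma~\ref{lem:push}, the result is a commutative diagram
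\begin{equation}\label{eq:ARR}
\vcenter{\xymatrix@C=4em{
f_*\widehat K_{X,\Q}\ar[rr]^{\tau^K}\ar[d]_{f_*\widehat\ch} &&
\widehat K_{S,\Q}\ar[d]^{\widehat\ch}\\
f_*\widehat\cH_X\ar[r]^{f_*\widehat\Td(T_f)} & f_*\widehat\cH_X\ar[r]^{\tau^\cH} &
\widehat\cH_S.}}
\end{equation}
Precompose with $\widehat K\to\widehat K_\Q$ and apply $\Hom(\one,-[n])$. Since
$\one$ is compact, this gives the diagram in (ii).

\emph{Purity for $\widehat K$.} By construction, $\pi^K$ belongs to a map of fiber
sequences
$$\xymatrix{
\widehat K_X\ar[r]\ar[d]_{\pi^K} & K_X\ar[r]\ar[d]^{\tr_f} & R(K_X)\ar[d]\\
f^!\widehat K_S\ar[r] & f^!K_S\ar[r] & f^!R(K_S).}$$
The middle map is invertible by Lemma~\ref{lem:diag}(ii). Identify $f^!\eta_*$ with
$\eta_*f_\eta^!$ by (S1). Then \eqref{eq:Rpush} and (T2) show that the right hand
map is obtained by applying $\eta_*$ to
$$K_{X_\eta}\wedge D\xrightarrow{\tr_{f_\eta}\wedge\id}
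f_\eta^!K_{S_\eta}\wedge f_\eta^*D\xrightarrow{\epsilon_{f_\eta}}
f_\eta^!(K_{S_\eta}\wedge D).$$
The first arrow is again invertible by Lemma~\ref{lem:diag}(ii). For the second,
let $s:S_\eta\to\Spec k$ be the structural map. The exchange map of
$s\circ f_\eta$ factors as
$$f_\eta^!s^!K_k\wedge f_\eta^*s^*D\xrightarrow{\epsilon_{f_\eta}}
f_\eta^!(s^!K_k\wedge s^*D)\xrightarrow{f_\eta^!\epsilon_s}
f_\eta^!s^!(K_k\wedge D).$$
Both $s\circ f_\eta$ and $s$ are smooth, so by (S2) the composite and
$f_\eta^!\epsilon_s$ are invertible. Hence so is $\epsilon_{f_\eta}$. As
$s^!K_k\cong K_{S_\eta}$, we conclude that $\pi^K$ is an isomorphism.

\emph{Purity for $\widehat H$.} The adjoint of \eqref{eq:ARR} reads
$$f^!\widehat\ch\circ\pi^K_\Q=\pi^\cH\circ\widehat\Td(T_f)\circ\widehat\ch .$$
All maps here other than $\pi^\cH$ are known to be invertible. So $\pi^\cH$ is
invertible, and so is its direct summand $\pi^H$.

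\emph{The maps $\widehat\alpha$.} If $\alpha^f_{\mathrm D}$ is invertible, then so
is $\widehat\alpha:f^*\widehat\one_S\to\widehat\one_X$. By \eqref{eq:lambda}, the
two maps in (i) are obtained from this one by smashing with $K_X$ and $H_X$.

\emph{Independence of the base.} Lemma~\ref{lem:cell} identifies $f^!K_S$ with the
free $K_X$-module on $f^!\one$. Therefore
$$\Hhat^n(X/S)=\Hom(f^!\one,f^!\widehat K_S[n])
=\Hom_K(f^!K_S,f^!\widehat K_S[n]).$$
The assignment $a\mapsto\pi^K\circ a\circ\tr_f^{-1}$ is an isomorphism from
$\Hhat^n(X/X)=\Hom_K(K_X,\widehat K_X[n])$ onto this group. Written as a map
$f_!f^!K_S\to\widehat K_S[n]$, the image of $a$ is
$\tau^K\circ f_*(a)\circ(f_*\tr_f)^{-1}$. When we compose it with
\eqref{eq:HSpush}, the two traces cancel and leave
$$K_S\to f_*K_X\xrightarrow{f_*(a)}f_*\widehat K_X[n]
\xrightarrow{\tau^K}\widehat K_S[n].$$
This is the pushforward of $a$ from Definition~\ref{def:push}.

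For $H$, the map $\tr^H_f:H_X\tw d\to f^!H_S$ is invertible, since by
Theorem~\ref{thm:RR} it is a direct summand of the isomorphism
$w_f:\cH_X\to f^!\cH_S$. The same argument now applies to
$a\mapsto\pi^H\circ a\tw d\circ(\tr_f^H)^{-1}$.
\end{proof}

\end{document}
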